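# Wave operators for $(-\Delta)^m+V$ in dimensions $n>4m$: optimal decay and the exact range of $p$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $H=(-\Delta)^m+V$ on $\mathbb R^n$, with $n>4m$ and $|V(x)|\lesssim\langle x\rangle^{-\beta}$. We prove that if $\beta>\frac{n+1}2$, the low-energy wave operators are bounded on $L^p$, $1\le p\le\infty$, if and only if $\ker H\subset L^{p'}$. The statement is false for $\beta=\frac{n+1}2$. It extends to the full wave operators under the usual high-energy hypotheses.

## 1. Introduction

Throughout, $m\ge1$, $n>4m$, $H_0=(-\Delta)^m$ and $H=H_0+V$, where $V$ is real and $|V(x)|\lesssim\langle x\rangle^{-\beta}$. The wave operators are
$$W_\pm=\operatorname*{s-lim}_{t\to\pm\infty}e^{itH}e^{-itH_0},$$
and $P_0$ is the orthogonal projection onto $\ker H$. "Bounded on $L^p$" means that the $L^p$ inequality holds on $L^2\cap L^p$.

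### Previous results

Let $n_\star=n+4$ for odd $n$ and $n_\star=n+3$ for even $n$.

* When $\ker H=\{0\}$, boundedness for $1\le p\le\infty$ is due to Yajima and Finco–Yajima [Y1, Y2, FY] for $m=1$ and $\beta>n+2$. For $m\ge2$ it is due to Erdoğan–Green [EG1, EG2], with slightly more decay.
* When zero is an eigenvalue, Erdoğan–Green–LaMaster [EGL1] proved low-energy boundedness for $1\le p<\frac n{2m}$ if $\beta>n_\star$.
* In [EGL2], for $\beta>\max(8m-n,n_\star)+2$, the same authors showed that vanishing moments of $V\psi$, $\psi\in\ker H$, suffice for larger $p$. They reach $p=\infty$ when all moments of order at most $2m$ vanish.
* For $m=1$, after Goldberg–Green [GG] and Yajima [Y3], Cheng–Miao–Yao [CMY] found necessary and sufficient moment conditions for every $p\le\infty$, assuming $\beta>n+4$. They identify $P_0$, composed with a low-energy cutoff, as the obstruction.

The complementary dimensions $n\le4m$ are treated in [CSWY].

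### New results

**Theorem 1.** *Let $\beta>\frac{n+1}2$. Then $H$ has no positive eigenvalues near $0$. Let $\chi\in C_c^\infty(\mathbb R)$ be real, with $\chi(0)\neq0$ and with no positive eigenvalue in its support.*

1. *$W_\pm\chi(H_0)$ is bounded on $L^p$ for $1\le p\le2$. Moreover $W_\pm\chi(H_0)=(1-P_0)B_\pm$, where $B_\pm$ is bounded on $L^p$ for $2\le p\le\infty$.*
2. *For $1\le p\le\infty$, $W_\pm\chi(H_0)$ is bounded on $L^p$ if and only if $\ker H\subset L^{p'}$.*
3. *$W_\pm\chi(H_0)$ is always bounded on $L^p$ for $1\le p<\frac n{2m}$, and on the Lorentz space $L^{n/2m,1}$.*

For $\psi\in\ker H$, call the polynomial $M_k\psi(\xi)=\int(x\cdot\xi)^kV\psi\,dx$ *trivial* if it is divisible by $|\xi|^{2m}$. For $k<2m$ this means $M_k\psi=0$. We will see that for $k\le2m$ the integral converges whenever the preceding ones vanish.

**Corollary 2.** *In Theorem 1, let $k\le2m$ be the least integer for which some $M_k\psi$ is nontrivial. The range of boundedness is exactly $1\le p<\frac n{2m-k}$, read as $1\le p<\infty$ if $k=2m$. If there is no such $k$, the range is $1\le p\le\infty$.*

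**Theorem 3.** *There is a smooth real $V$ with $|V(x)|\lesssim\langle x\rangle^{-(n+1)/2}$ such that zero is an eigenvalue of $H$, there are no positive eigenvalues near $0$, and $W_\pm\chi(H_0)$ is unbounded on $L^1$ for every $\chi\in C_c^\infty(\mathbb R)$ with $\chi(0)\ne0$.*

At high energy some smoothness of $V$ is necessary [EGG]. We use the following hypothesis on the Born terms $W_j$, which are defined in §2.

**(B)** Each $W_j$ is bounded on $L^1$ and on $L^\infty$.

For $m\ge2$, (B) holds if $\mathcal F(\langle x\rangle^{\frac{2n-4m}{n-1-\delta}+\delta}V)\in L^{\frac{n-1-\delta}{n-2m-\delta}}$ for some small $\delta>0$ [EG1, Theorem 2.1]. For $m=1$, it holds if $\mathcal F(\langle x\rangle^sV)\in L^{\frac{n-1}{n-2}}$ for some $s>\frac{2n-4}{n-1}$ [Y1].

**Theorem 4.** *Suppose that $\beta>\frac{n+1}2$, that (B) holds, and that $H$ has no positive eigenvalues. Then Theorem 1 and Corollary 2 hold for $W_\pm$ itself.*

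Thus the required decay is more than halved, and the new exponent is optimal. This is new even when $m=1$ or $\ker H=\{0\}$. For $m\ge2$, the necessity statement and the exact $L^\infty$ criterion are new even for compactly supported $V$.

**Method.** We take the Fourier transform in the spectral parameter, as in the Wiener-algebra approach of Beceanu and Schlag [BS]. We then work in a space-time $L^2$ space weighted by the distance to a light cone. One scattering preserves this space (Proposition 7), and its norm controls the $L^1$ norm of the output (Proposition 8). The second fact uses Klainerman's Lorentz boosts and the energy flux identity in Alinhac's "ghost weight" form. The zero eigenvalue is removed by a finite-rank perturbation, in the spirit of Jensen–Nenciu [JN].

## 2. Preliminaries

By complex conjugation it suffices to treat $W=W_-$. Until §7 we decrease $\beta$ if necessary and set
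$$\beta=\tfrac{n+1}2+5\varepsilon,\quad 0<\varepsilon\le\tfrac1{10},\qquad \nu=\tfrac{n-1}2,\quad\alpha=\tfrac12+\varepsilon,\quad\sigma=\tfrac12+3\varepsilon .$$
Then $\nu\ge2m$ and $\beta>2m+1$. We write $L^2_s=\langle x\rangle^{-s}L^2$ and $(f,g)=\int fg$, and $T^t$ is the transpose for this bilinear pairing. An exponent $M$ may be taken arbitrarily large.

### Free kernels

Let $R(\lambda)=(H_0-\lambda^{2m}-i0)^{-1}$, $G=H_0^{-1}$ and $R_1(\lambda)=\lambda^{-2m}(R(\lambda)-G)$. The spectral density of $|D|$ is $E(\lambda)=\frac m{\pi i}\lambda^{2m-1}(R(\lambda)-\overline{R(\lambda)})$. As functions of the distance $r$, the kernels satisfy [EG2], [EGL1, §2]
$$R(\lambda)(r)=e^{i\lambda r}r^{2m-n}F_0(\lambda r),\qquad E(\lambda)(r)=\lambda^{n-1}\sum_\pm e^{\pm i\lambda r}F_\pm(\lambda r),\tag{2.1}$$
with $|F_0^{(j)}(s)|\lesssim s^{-j}\langle s\rangle^{\frac{n+1}2-2m}$ and $|F_\pm^{(j)}(s)|\lesssim s^{-j}\langle s\rangle^{-\nu}$.

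For $\lambda$ in a compact subset of $(0,\infty)$ and $r\le2$,
$$|\partial_\lambda^jR_1(\lambda)(r)|\lesssim r^{4m-n},\qquad|\partial_\lambda^j(R_1(\lambda)-G^2)(r)|\lesssim r^{4m+1-n}.\tag{2.2}$$
Indeed, each multiplier is a compactly supported distribution plus a symbol of order $-4m$, respectively $-6m$, and both parts are smooth in $\lambda$.

For $A,B\ge1$ and $\lambda\gtrsim1$, the Agmon–Hörmander estimates [AH] give
$$\|1_{|x|\le A}R(\lambda)1_{|x|\le B}\|_{2\to2}\lesssim\lambda^{1-2m}(AB)^{1/2},\qquad\|e^{it|D|}h\|_{L^2(\mathbb R\times\{|x|\le A\})}\lesssim A^{1/2}\|h\|_2.\tag{2.3}$$
We also use the Stein–Weiss bound, which follows from Schur's test with $\langle x\rangle^{-n/2}$:
$$|x|^{\gamma-n}*\ :\ L^2_s\to L^2_{s-\gamma}\qquad(0<\gamma<n,\ \ \gamma-\tfrac n2<s<\tfrac n2).\tag{2.4}$$

### Scattering theory

The following standard facts [A, K] hold for $V$. They also hold for $V+\sum q_j(q_j,\cdot)$ with finitely many real $q_j\in C_c^\infty$.

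The wave operators exist and are complete, and there is no singular continuous spectrum. There are finitely many negative eigenvalues, by the Birman–Schwinger principle. For $\lambda>0$ and $\frac12<s<\beta-\frac12$, the Fredholm operator $1+VR(\lambda)$ is invertible on $L^2_s$ exactly when $\lambda^{2m}$ is not an eigenvalue. If $\varphi\in C_c^\infty(0,\infty)$ is supported where it is invertible, then
$$W\varphi(|D|)=\int\varphi\,(1+RV)^{-1}E\,d\lambda=\varphi(|D|)-\int\varphi\,R(1+VR)^{-1}VE\,d\lambda.\tag{2.5}$$
The Born terms are $W_j=\int_0^\infty(-RV)^jE\,d\lambda$.

### Smoothing

Let $\|h\|_{\mathcal A_q}$ be the sum of the $L^q$ norms of $h$ over the unit lattice cubes. Put $\mathcal A=\mathcal A_\infty$, and note that $\mathcal A_1=L^1$. Call an $L^2$-bounded operator $T$ *almost $L^\infty$-bounded* if $\|T^th\|_1\lesssim\|h\|_{\mathcal A}$.

The kernel of $G_\Lambda=(H_0+\Lambda)^{-1}$ is $O(r^{2m-n})$, decays exponentially, and has $L^1$ norm $C/\Lambda$. By Young's inequality, $G_\Lambda:\mathcal A_p\to\mathcal A_q$ when $\frac1p-\frac1q=\frac1n$. Fix $\Lambda$ large. By a Neumann series, $(H+\Lambda)^{-1}$ has the same property, so $(H+\Lambda)^{-n}:L^1\to\mathcal A$. Intertwining gives
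$$W\chi(H_0)=(H+\Lambda)^{-n}W\chi^\sharp(H_0),\qquad\chi^\sharp(s)=(s+\Lambda)^n\chi(s).\tag{2.6}$$
Hence $W\chi(H_0)$ is bounded on $L^\infty$ if $W\chi^\sharp(H_0)$ is almost $L^\infty$-bounded.

## 3. Space-time estimates

For a function $F(t,z)$ put $\hat F(\lambda)=\int e^{i\lambda t}F(t,\cdot)\,dt$. We write $a(D_t)$ for multiplication of $\hat F$ by $a(\lambda)$. Fix a real $a\in C_c^\infty(0,\infty)$ equal to $1$ on $[\frac14,4]$, and define $\mathcal R$ by $\widehat{\mathcal RF}=aR\hat F$.

Given points $(t,z)$ and $(t',z')$, write
$$r=|z-z'|,\qquad\tau=t-t'-r.$$
By (2.1) and integration by parts, the kernel of $\mathcal R$ is
$$O\big((r^{2m-n}+r^{-\nu})\langle\tau\rangle^{-M}\big).\tag{3.1}$$
Let $\mathcal S$ be the part of $\mathcal R$ where $r>\frac12$.

For $y\in\mathbb R^n$, $N\ge1$ and $\mu>0$, define
$$d=\big||t|-|z-y|\big|,\qquad\rho=N+|y|+|z|+d,\qquad\omega=(N+d)^\alpha\rho^\nu,$$
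$$w=\min\{(\mu+|z|)^\nu,(\mu+|z|)^\sigma\},\qquad v=(\mu+|z|)^{-\beta},\qquad\|F\|_X=\|w\omega F\|_{L^2_{t,z}}.$$
We call $y$ the centre of $X$. **Unless stated otherwise, $N=1$ and $\mu\le1$. Constants do not depend on $y$ or $\mu$.**

Let $\Omega_1=\{|z|<1\}$, and let $\Omega_A=\{A/2\le|z|<A\}$ for dyadic $A\ge2$. Write $1_A$ for the indicator of $\Omega_A$. Then
$$\|wv\|_{L^2(\Omega_A)}\lesssim A^{-2\varepsilon},\qquad\|w^{-1}\langle z\rangle^{-\nu}\|_2\lesssim1.\tag{3.2}$$

**Lemma 5.** *If $|u(t,z)|\lesssim\langle z-y\rangle^{-\nu}\langle d\rangle^{-2n}$, then $\|vu\|_X\lesssim1$.*

*Proof.* Integrating in $t$ gives
$$\|vu\|_X^2\lesssim\int(wv)^2(1+|y|+|z|)^{2\nu}\langle z-y\rangle^{-2\nu}dz.$$
If $|y|\ge4$, the region $|z-y|\le|y|/2$ contributes $O(|y|^{2\sigma-2\beta+n})=O(1)$. In all other cases $1+|y|+|z|\lesssim\langle z-y\rangle$, and (3.2) applies. ∎

Below, a prime denotes evaluation at $(t',z')$.

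**Lemma 6.** *Uniformly in $N\ge1$,*
$$\omega/\omega'\lesssim\langle\tau\rangle^n\langle r\rangle^\nu,\qquad|\omega/\omega'-1|\lesssim N^{-1}(1+r+|\tau|)^n.\tag{3.3}$$
*For fixed $(t,z)$ put $\Gamma(z')=d(t,z)/(1+d(t-r,z'))$. Then, for $B\ge2$,*
$$\int_{r\le2B}(1+\Gamma)^{2\alpha}dz'\lesssim B^{n+2\varepsilon}\log B.\tag{3.4}$$

*Proof.* The function $d$ is $1$-Lipschitz in $t$ and in $z$. So $|d-d'|\le|\tau|+2r$ and $|\rho-\rho'|\le|\tau|+3r$. This gives the second bound in (3.3). Also
$$d\le\big|t-|z-y|\big|\le|t'|+|\tau|+|z'-y|\le d'+|\tau|+2\rho'.$$
Therefore
$$\omega/\omega'\lesssim\langle\tau\rangle^n(1+\min(r,\rho'))^\alpha(1+r/\rho')^\nu\lesssim\langle\tau\rangle^n\langle r\rangle^\nu,$$
because $\alpha\le\nu$ and $\rho'\ge1$.

For (3.4), the Lipschitz bound gives $\Gamma\lesssim B$, and $\Gamma\le2$ if $d\ge8B$. So assume $0<d<8B$. Put
$$S=|t|+|z-y|\ge d,\qquad z'=z+r\theta,\qquad\gamma(\theta)=\frac{t+\theta\cdot(z-y)}S.$$
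With a sign depending only on $(t,z)$,
$$(t-r)^2-|z'-y|^2=S(\pm d-2r\gamma).$$
Hence $d(t-r,z')\ge S|{\pm d}-2r\gamma|/(S+4B)$. Since $d(S+4B)/S\le12B$, we obtain $\Gamma\lesssim B\langle\pm d-2r\gamma\rangle^{-1}$. As $2\alpha>1$,
$$\int_{r\le2B}\Gamma^{2\alpha}dz'\lesssim B^{2\alpha+n-1}\int_{S^{n-1}}\min(B,|\gamma|^{-1})\,d\theta.$$
If $|z-y|\le S/3$, then $|\gamma|\ge\frac13$. Otherwise the distribution of $\gamma$ has bounded density, since $n\ge3$. In both cases the last integral is $O(\log B)$. ∎

**Proposition 7.** *Uniformly in $N\ge1$,*
$$\|1_Av\mathcal S1_B\|_{X\to X}\lesssim(A+B)^{-\varepsilon}.$$
*In particular $v\mathcal S$ is bounded on $X$. The same holds with $\omega$ replaced by $\min(\omega,\Theta)$, uniformly in $\Theta\ge1$.*

*Proof.* We use only upper bounds for $\max(1,\omega/\omega')$, and truncation preserves these.

*Case 1: $B\le8$.* By (3.1) and (3.3), the kernel of $\omega\mathcal S\omega^{-1}$ is $O(\langle\tau\rangle^{-2})$. So for every $z$,
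$$\|\omega\mathcal S1_BF(\cdot,z)\|_{L^2_t}\lesssim\int_{\Omega_B}\|\omega F(\cdot,z')\|_{L^2_t}dz'\lesssim\|F\|_X.$$
Multiply by $wv$ and use (3.2).

*Case 2: $B\ge\max(16,4A)$.* Here $B/4\le r\le2B$ and $\rho'\ge B/2$. Thus $\rho/\rho'\lesssim\langle\tau\rangle$. Also $(N+d)/(N+d')\lesssim\langle\tau\rangle(1+\Gamma)$. By Cauchy–Schwarz and (3.4),
$$|\omega\mathcal S1_BF(t,z)|^2\lesssim B^{-2\nu}B^{n+2\varepsilon}\log B\iint\langle\tau\rangle^{-2}|1_B\omega F|^2\,dt'dz'.$$
Integrating in $t$ gives
$$\|\omega\mathcal S1_BF(\cdot,z)\|_{L^2_t}\lesssim B^{\frac12+\varepsilon-\sigma}(\log B)^{1/2}\|F\|_X\lesssim B^{-\varepsilon}\|F\|_X.$$
Again use (3.2).

*Case 3: $16\le B<4A$.* By (2.3) and (3.1), $1_A\mathcal S1_B$ has $L^2$ norm $O((AB)^{1/2})$. By Schur's test, the part of its kernel with $|\tau|>A^{\varepsilon/n}$ has norm $O(A^{-M})$, with or without weights. The remaining part $T$ therefore has $L^2$ norm $O((AB)^{1/2})$. On the support of its kernel, $\omega/\omega'\lesssim A^{\nu+\varepsilon}$.

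Let $\pi_j$ be the indicator of $\{2^j\le\omega<2^{j+1}\}$. Then $\|\pi_j\omega T\omega^{-1}\pi_k\|\le2^{j-k+1}\|T\|$, and this block vanishes unless $2^{j-k}\lesssim A^{\nu+\varepsilon}$. For fixed $j-k$ the blocks are orthogonal. Summing over $j-k$ gives $\|\omega T\omega^{-1}\|\lesssim A^{\nu+\varepsilon}\|T\|$. Hence
$$\|vT\|_{X\to X}\lesssim A^{\sigma-\beta}B^{-\sigma}(AB)^{1/2}A^{\nu+\varepsilon}\le A^{-\varepsilon}.\qquad∎$$

**Proposition 8.** *For every real $a\in C_c^\infty(0,\infty)$,*
$$\Big\|\int aR\hat F\,d\lambda\Big\|_1+\Big\|\int aE\hat F\,d\lambda\Big\|_1\lesssim\|F\|_X.$$

*Proof.* The space $X$ is invariant under conjugation and under $t\mapsto-t$, so it suffices to treat $R$. We may assume that $F$ has compact support. The integral is $\int T_tF(t)\,dt$, where $T_t=\int a(\lambda)e^{i\lambda t}R(\lambda)\,d\lambda$.

By (2.1), $\|T_t\|_{1\to1}\lesssim\langle t\rangle^\nu\lesssim\rho^\nu$. Cauchy–Schwarz, (3.2) and $2\alpha>1$ then handle the part of $F$ with $|z|<1$.

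*Reduction to half-waves.* We claim that
$$T_t=\frac{\pi i}m1_{t<0}\,e^{it|D|}b(|D|)+O_{L^1\to L^1}(\langle t\rangle^{-M}),\qquad b(s)=s^{1-2m}a(s).$$
Split the multiplier with a smooth cutoff in $|\xi|$. Away from $\operatorname{supp}a$, integration by parts in $\lambda$ gives a symbol of order $-2m$ with seminorms $O(\langle t\rangle^{-M})$. The remaining multiplier is
$$\int\frac{g(\lambda,|\xi|)e^{i\lambda t}}{|\xi|-\lambda-i0}d\lambda=ie^{it|\xi|}\int_t^\infty\!\!\int g(\lambda,|\xi|)e^{is(\lambda-|\xi|)}d\lambda\,ds,$$
where $g\in C_c^\infty((0,\infty)^2)$ and $g(s,s)=b(s)/2m$. The inner integral is a Schwartz function of $s$ with integral $2\pi g(|\xi|,|\xi|)$. This proves the claim. The error term is acceptable by Cauchy–Schwarz and (3.2).

Absorb $1_{t<0}$ into $F$ and decompose dyadically. Suppose that $F$ is supported where $z\in\Omega_A$, $A\ge2$, and $\delta\le1+d<2\delta$. Put $L=A+\delta$, $\rho_0=|y|+L$ and $f=\int e^{it|D|}b(|D|)F(t)\,dt$. It suffices to show that
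$$\|f\|_1\lesssim(A\delta)^{1/2}\rho_0^\nu\|F\|_2,\tag{3.5}$$
since the right side is $O(A^{-3\varepsilon}\delta^{-\varepsilon}\|F\|_X)$.

*Localization.* Let $\Sigma=\{x:||x|-|y||\le4L\}$. The kernel of $e^{it|D|}b(|D|)$ is $O(\langle x-z\rangle^{-\nu}\langle|x-z|-|t|\rangle^{-M})$. For $x\notin\Sigma$ and $(t,z)\in\operatorname{supp}F$ we have $||x-z|-|t||\ge L$. Thus $\|f\|_{L^1(\Sigma^c)}\lesssim\rho_0^\nu L^{-M}\|F\|_1$. This is acceptable, as $\|F\|_1\lesssim(A^n\delta)^{1/2}\|F\|_2$.

If $\delta\ge A$, then (3.5) follows from $|\Sigma|\lesssim L\rho_0^{n-1}$ and $\|f\|_2\lesssim A^{1/2}\|F\|_2$. The last bound is dual to (2.3).

*The case $\delta<A$.* We claim that
$$\||x-y|f\|_2\lesssim\rho_0\delta^{1/2}\|F\|_2.\tag{3.6}$$
Since $n\ge4$, we have $\int_{S^{n-1}}|s\theta-y|^{-2}d\theta\lesssim s^{-2}$. Hence $\int_\Sigma|x-y|^{-2}dx\lesssim A\rho_0^{n-3}$, and (3.6) implies (3.5).

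Put $Z=z-y$. By duality, we must bound the $L^2(\operatorname{supp}F)$ norm of $b(|D|)e^{-it|D|}Z_jh$ by $C\rho_0\delta^{1/2}\|h\|_2$. Let $u=e^{-it|D|}|D|^{-1}b(|D|)h$, a solution of the wave equation. Commuting $Z_j$ through the multiplier gives
$$b(|D|)e^{-it|D|}Z_jh=i(Z_j\partial_t+t\partial_j)u+e^{-it|D|}b_j(D)h,$$
with $b_j$ bounded. On $\pm t\ge0$ write
$$Z_j\partial_t+t\partial_j=\pm|Z|\Big(\partial_j\pm\frac{Z_j}{|Z|}\partial_t\Big)+(t\mp|Z|)\partial_j.$$
There $|t\mp|Z||=d$. By (2.3), the last term and the $b_j$ term contribute $O(\delta A^{1/2}\|h\|_2)$, which is acceptable.

For the first term, take a smooth nondecreasing $\phi$ with $0\le\phi\lesssim\delta$ and $\phi'=1$ on $[-2\delta,2\delta]$. The wave equation gives
$$\frac d{dt}\int\phi(t\mp|Z|)\big(|u_t|^2+|\nabla u|^2\big)dz=\int\phi'(t\mp|Z|)\Big|\nabla u\pm\frac Z{|Z|}u_t\Big|^2dz.$$
By conservation of energy, the time integral of the right side is $O(\delta\|h\|_2^2)$. Since $|Z|\le\rho_0$ on $\operatorname{supp}F$, (3.6) follows. ∎

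## 4. Low energies without a zero eigenvalue

In this section $\tilde V=V+Q$, where $Q=\sum q_j(q_j,\cdot)$ is as in §2. We assume that $\tilde H=H_0+\tilde V$ has trivial kernel, and we denote its wave operator by $\tilde W$.

**Lemma 9.** *The operator $1+\tilde VG$ is invertible on $L^2_\sigma$, on $L^2_\nu$ and on $\mathcal A$. For small $\lambda>0$, $1+\tilde VR(\lambda)$ is invertible on $L^2_\sigma$.*

*Proof.* The operator $\tilde VG$ is compact on the weighted spaces, by (2.4), $\beta>2m$ and Rellich's theorem. It is compact on $\mathcal A$, by the Arzelà–Ascoli theorem and the bound
$$\sup_y\int_{|z|>L}\langle z\rangle^{-\beta}\langle z-y\rangle^{2m-n}dz\lesssim L^{2m-\beta}.$$
Let $f=-\tilde VGf$. In the weighted case, iterating (2.4) gives $f\in L^2_{2m}$. In the case of $\mathcal A$ we have $f\in L^1\cap L^2$. Either way $Gf\in L^2$, since $n>4m$, and $\tilde HGf=0$. So $f=0$, and the Fredholm alternative applies.

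For $\lambda\le1$, (2.1), (2.2) and scaling give $|R(\lambda)-G|(r)\lesssim\lambda(r^{2m+1-n}+r^{-\nu})$. By (2.4), $\tilde V(R(\lambda)-G)=O(\lambda)$ on $L^2_\sigma$. ∎

Let $J_\mu f(z)=\mu^{-n}f(z/\mu)$. This isometry of $L^1$ moves frequency $\mu$ to frequency $1$. It replaces $\tilde V$ by $U=\mu^{-2m}J_\mu\tilde VJ_\mu^{-1}$. We have
$$\|UF\|_X\lesssim\mu^{\beta-2m}\|vF\|_X.\tag{4.1}$$
For $V$ this is a pointwise bound. The rescaled $Q$ has $L^2$ norm $O(\mu^{-2m})$ and acts within $|z|\lesssim\mu$. There $v\approx\mu^{-\beta}$, $w\approx\mu^\nu$ and $\omega(t,z)\approx\omega(t,0)$.

**Lemma 10.** *Let $\mu$ be small. If $\hat F_0$ is supported in $[\frac12,2]$ and $\hat F=(1+UR)^{-1}\hat F_0$, then $\|F\|_X\lesssim\|F_0\|_X$.*

*Proof.* Let $K_0=U1_1G1_1$. Before rescaling, this is $1_{|x|<1/\mu}\tilde VG1_{|x|<1/\mu}$. As $\mu\to0$ it converges in norm on $L^2_\nu$ to the compact operator $\tilde VG$. On $\Omega_1$ we have $w\approx(\mu+|z|)^\nu$ and $\omega(t,z)\approx\omega(t,0)$. By Lemma 9, $(1+K_0)^{-1}$ is uniformly bounded on $X$.

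We claim that $K_1=U\mathcal R-a(D_t)K_0$ has norm $O(\mu)$ on $X$. For the part $U\mathcal S$, this follows from Proposition 7 and (4.1). By (2.1) and (2.2), the kernel of $1_{r\le1/2}R(\lambda)-1_1G1_1$ and its $\lambda$-derivatives are bounded by a multiple of
$$r^{2m+1-n}1_{\{|z|,|z'|<1\}}+r^{2m-n}1_{\{r\le1/2,\ |z|,|z'|\ge1/2\}}.$$
The corresponding time kernel has an additional factor $\langle t-t'\rangle^{-M}$, which absorbs $\omega/\omega'$. For the first term, use $\mu^{\beta-2m}v\le\mu(\mu+|z|)^{-2m-1}$ and the rescaled form of (2.4) with $s=\nu$, $\gamma=2m+1$. For the second, use Young's inequality. This proves the claim.

So $1+K_0+K_1$ has a uniformly bounded inverse on $X$, given by a Neumann series. The series preserves supports in $\lambda$, and $a=1$ on $[\frac12,2]$. Hence $F=(1+K_0+K_1)^{-1}F_0$. ∎

Write $\tilde R(\lambda)=R(\lambda)(1+\tilde VR(\lambda))^{-1}$ for the outgoing resolvent of $\tilde H$.

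**Proposition 11.** *If $\chi$ is supported sufficiently near $0$, then $\tilde W\chi(H_0)$ is bounded on $L^p$ for $1\le p\le\infty$. Moreover, for $q\in C_c^\infty$,*
$$\sup_y\Big\|\int_0^\infty\chi(\lambda^{2m})\lambda^{-2m}E(\lambda)(|y|)\,\tilde R(\lambda)q\,d\lambda\Big\|_1<\infty.\tag{4.2}$$

*Proof.* Write $\chi(\lambda^{2m})=\sum_\mu\varphi_\mu(\lambda/\mu)$, where $\mu$ is small and dyadic and the $\varphi_\mu$ form a bounded family in $C_c^\infty([\frac12,2])$. The corresponding decomposition of $\tilde W\chi(H_0)$ converges strongly in $L^2$. So summable $L^1$ bounds for the pieces suffice.

*The $L^1$ bound.* After rescaling, a piece of $1-\tilde W$ applied to a point mass at $y$ equals
$$\int R(1+UR)^{-1}U\hat u\,d\lambda,\qquad\hat u(\lambda,z)=\varphi_\mu(\lambda)E(\lambda)(|z-y|).$$
By (2.1), $u$ satisfies the hypothesis of Lemma 5. By (4.1), Lemma 10 and Proposition 8, the $L^1$ norm is $O(\mu^{\beta-2m})$. This is summable.

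*The bound (4.2).* A rescaled piece equals $\mu^{n-4m}\int R(1+UR)^{-1}\hat F_0\,d\lambda$, where
$$|F_0|\lesssim|J_\mu q(z)|\,\langle\mu y\rangle^{-\nu}\langle|t|-\mu|y|\rangle^{-M}.$$
With centre $\mu y$, we have $\|F_0\|_X\lesssim\|wJ_\mu q\|_2\lesssim\mu^{-1/2}$. So the piece has $L^1$ norm $O(\mu^{n-4m-1/2})=O(\mu^{1/2})$.

*The $L^\infty$ bound.* By (2.6) it suffices to prove almost $L^\infty$-boundedness. Let $h$ be bounded with compact support, and put $h_0=(1+\tilde VG)^{-1}h$. By Lemma 9, $\|h_0\|_{\mathcal A}\lesssim\|h\|_{\mathcal A}$. Transposing (2.5) and using the resolvent identity gives
$$\chi(H_0)\tilde W^th=\chi(H_0)h_0-\sum_\mu\int\varphi_\mu(\lambda/\mu)\,E(1+\tilde VR)^{-1}\tilde V(R-G)h_0\,d\lambda.$$
To estimate the sum, split $h_0$ over unit cubes. We may thus assume that $|h_0|\le1$ and that $h_0$ is supported in one cube. Then $|J_\mu h_0|\le\mu^{-n}$, and $J_\mu h_0$ is supported within $O(\mu)$ of some point $y$. After rescaling, split
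$$R-G=1_{r>1/2}R+(1_{r\le1/2}R-G).$$
Apply each part to $\varphi_\mu(\lambda)J_\mu h_0$ and call the result $\hat u$.

For the first part, $u$ satisfies Lemma 5, so $\|Uu\|_X\lesssim\mu^{\beta-2m}$. For the second, (2.2) gives
$$|u|\lesssim\langle t\rangle^{-M}\min\{(\mu+|z-y|)^{2m+1-n},(\mu+|z-y|)^{2m-n}\}.$$
Here we use the space $X$ with centre $0$, for which $\omega\lesssim\langle t\rangle^n\langle z\rangle^{\alpha+\nu}$. Since $\sigma+\alpha+\nu<\beta$, splitting at $|z|=1$ and using Hölder's inequality gives
$$\|Uu\|_X\lesssim\mu^{\beta-2m}\Big(\big\|(\mu+|z|)^{\nu-\beta}(\mu+|z-y|)^{2m+1-n}\big\|_2+\big\|(\mu+|z-y|)^{2m-n}\big\|_2\Big)\lesssim\mu^{1/2}.$$
Lemma 10 and Proposition 8 now give summable $L^1$ bounds. ∎

*Remark.* The dyadic estimates use the invertibility in Lemma 9 but not self-adjointness. For finite dyadic sums, (2.6) follows directly from (2.5). So these sums are uniformly bounded on $L^1$ and $L^\infty$ when $\tilde V=\kappa V$ with $\kappa\in\mathbb C$ small. Cauchy's formula in $\kappa$ shows that each $W_j\chi(H_0)$ is bounded on every $L^p$. The operator $W_{low,k}$ of [EGL1] is, up to sign, $W\chi(H_0)$ minus finitely many such terms. Hence it has exactly the range of boundedness given by Theorem 1.

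## 5. Energies away from zero

Let $u_k(\lambda)=(-RV)^k(1+RV)^{-1}E(\lambda)$. For $\varphi\in C_c^\infty([\frac12,2])$ put $Y_{k,\mu}=\int\varphi(\lambda/\mu)u_k(\lambda)\,d\lambda$.

**Proposition 12.**

1. *If $\chi\in C_c^\infty(0,\infty)$ has no eigenvalue in its support, then $W\chi(H_0)$ is bounded on $L^1$ and $L^\infty$.*
2. *Suppose that $H$ has no positive eigenvalues. For $k>n$ and $\mu\ge1$, the norm of $Y_{k,\mu}$ on $L^1$ and on $L^\infty$ is at most $C_k\mu^{C-k}$, with $C$ independent of $k$.*

*Proof.* Part 1 involves finitely many dyadic $\mu$, each with its own $\varphi$. In both parts we may therefore assume $\mu\gtrsim1$.

Rescale, with $U=\mu^{-2m}V(\cdot/\mu)$ and $K=U\mathcal R$. Let $\mathcal H$ be the space with norm $\|(\mu+|z|)^\sigma F\|_{L^2_{t,z}}$. By (2.3), $\|K\|_{\mathcal H\to\mathcal H}\lesssim\mu^{-1}$.

Choose $b\in C_c^\infty((\frac14,4))$ equal to $1$ on $\operatorname{supp}\varphi$ and supported where $1+UR(\lambda)$ is invertible. The inverse is uniformly bounded there, by continuity and (2.3). By Plancherel's theorem,
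$$\|b(D_t)F\|_{\mathcal H}\lesssim\|(1+K)F\|_{\mathcal H}.\tag{5.1}$$

Now let $N$ be arbitrary, and let $\omega$ be truncated at height $\Theta$. We claim that for some $c>0$,
$$\|\omega K\omega^{-1}-K\|_{\mathcal H\to\mathcal H}+\|\omega b(D_t)\omega^{-1}-b(D_t)\|_{\mathcal H\to\mathcal H}\lesssim\mu^CN^{-c}.\tag{5.2}$$
At the cost of a power of $\mu$, we may replace $U$ by $(1+|z|)^{-\beta}$ and the weight of $\mathcal H$ by $(1+|z|)^\sigma$. By (3.3) and Schur's test, $b(D_t)$ and $\mathcal R-\mathcal S$ contribute $O(N^{-1})$. For the same reason, the $(A,B)$ block of $\mathcal S$ contributes $O(N^{-1}(A+B)^C)$. That block also contributes $O((A+B)^{-\varepsilon})$, by Proposition 7 with truncation heights $\Theta$ and $1$. Summing the smaller of the two bounds proves (5.2).

Take $N=C'\langle\mu\rangle^{C'}$ with $C'$ so large that (5.2) is a small multiple of $\langle\mu\rangle^{-1}$. Let $\hat F_0$ be supported in $\operatorname{supp}\varphi$, and let $\hat F=(1+UR)^{-1}\hat F_0$. Then $\omega F\in\mathcal H$, because $\omega$ is bounded, and
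$$(1+K)\omega F=\omega F_0-(\omega K\omega^{-1}-K)\omega F,$$
$$\omega F=b(D_t)\omega F+(\omega b(D_t)\omega^{-1}-b(D_t))\omega F.$$
By (5.1) and absorption, $\|\omega F\|_{\mathcal H}\lesssim\|\omega F_0\|_{\mathcal H}$. Also $\|\omega K\omega^{-1}\|_{\mathcal H\to\mathcal H}\lesssim\mu^{-1}$. Let $\Theta\to\infty$. Returning to the space $X$ with both parameters $N$ and $\mu$ equal to $1$ costs a fixed power of $\mu$. Thus
$$\|K^{k-1}F\|_X\le C_k\mu^{C-k}\|F_0\|_X\qquad(k\ge1).\tag{5.3}$$

Up to sign,
$$u_k=R(VR)^{k-1}(1+VR)^{-1}VE,\qquad u_k^t=E(VR)^{k-1}(1+VR)^{-1}VR.$$
Lemma 5 applies to $\hat u=\varphi E(\lambda)(|z-y|)$. It also applies to $\hat u=\varphi R(\lambda)h$ when $|h|\le1$ and $h$ is supported in a unit cube centred at $y$. Finally, $\|J_\mu h\|_{\mathcal A}\lesssim\|h\|_{\mathcal A}$. By (5.3) and Proposition 8,
$$\|Y_{k,\mu}\|_{L^1\to L^1}+\|Y_{k,\mu}^t\|_{\mathcal A\to L^1}\le C_k\mu^{C-k}.$$
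The case $k=1$, together with (2.6), proves part 1.

For the $L^\infty$ bound in part 2, iterate the identity
$$u_k=G_\Lambda\big[(\lambda^{2m}+\Lambda)u_k-Vu_{k-1}\big]$$
$n$ times. The transpose of a product of $n$ factors $G_\Lambda$ or $G_\Lambda V$ maps $L^1$ to $\mathcal A$. The polynomial factors in $\lambda$ are absorbed into $\varphi$ at the cost of $\mu^{2mn}$. ∎

## 6. The zero eigenvalue

If $\psi\in\ker H$, then $\psi=\Lambda^n(H+\Lambda)^{-n}\psi$ is bounded, and $\psi=-GV\psi$. Iterating this identity, with $\beta>2m$, gives
$$|\psi(x)|\lesssim\langle x\rangle^{2m-n}.\tag{6.1}$$
The kernel is finite-dimensional because $VG$ is compact on $L^2_\nu$. Choose a real orthonormal basis $\psi_j$, and real $q_j\in C_c^\infty$ with $(\psi_k,q_j)=\delta_{jk}$. Put $Q=\sum q_j(q_j,\cdot)$ and $\tilde H=H+Q$. Then $\tilde H\psi_j=q_j$.

If $\tilde Hu=0$, pairing with $\psi_j$ gives $(u,q_j)=0$. Hence $u\in\ker H$, and then $u=0$. So §4 applies to $\tilde H$.

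Choose a real cutoff $\chi_1$ equal to $1$ near $0$ and with small support. Then $\Pi=\tilde W\chi_1(H_0)$ is bounded on every $L^p$, and $\Pi\Pi^*=\chi_1^2(\tilde H)$. Put
$$e_j=\Pi^tq_j\in L^1\cap L^\infty.$$
Intertwining gives $\Pi^t\psi_j=Ge_j$ and $\Pi^*\psi_j=G\bar e_j$. Define
$$\zeta_k(\lambda)=\lambda^{-2m}\big(\tilde R(\lambda)q_k-\psi_k\big),\qquad Z_{jk}(\lambda)=(\zeta_k(\lambda),q_j).$$

**Lemma 13.** *Let $\chi_2$ equal $1$ near $0$ and have sufficiently small support. Then $\xi\mapsto\chi_2(|\xi|^{2m})(\zeta_k(|\xi|),h)$ lies in $\mathcal FL^1(\mathbb R^n)$, with norm $O(\|h\|_{\mathcal A})$. Moreover $Z(0)=I$.*

*Proof.* For nonreal $z$ we have $(\tilde H-z)^{-1}q_k-\psi_k=z(\tilde H-z)^{-1}\psi_k$. Insert $1=\Pi\Pi^*+(1-\chi_1^2(\tilde H))$ and let $z\to\lambda^{2m}+i0$. For small $\lambda$ this gives
$$(\zeta_k(\lambda),h)=(R_1(\lambda)\bar e_k,\Pi^th)+\big((1-\chi_1^2(\tilde H))(\tilde H-\lambda^{2m})^{-1}\psi_k,h\big).$$
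The last term is analytic in $\lambda^{2m}$ near $0$, with bounds $O(\|h\|_2)$. So it has the required property.

For the first term, let $\varphi\in C_c^\infty([\frac12,2])$. Then
$$\big\|\varphi(|\xi|)(R_1(|\xi|)-G^2)(r)\big\|_{\mathcal FL^1}\lesssim1+r^{4m+1-n}.$$
For $r\le1$ this follows from (2.2). For $r\ge1$ the terms involving $G$ and $G^2$ are bounded. By (2.1), the inverse transform of the term involving $R$ is $O(r^{-\nu}\langle x\rangle^{-\nu}\langle|x|-r\rangle^{-M})$, which is bounded in $L^1$.

By scaling, the piece at $|\xi|\approx\mu\le1$ has norm
$$\lesssim\mu^{n-4m}\big(1+(\mu r)^{4m+1-n}\big)\le\mu(1+r^{4m+1-n}).$$
This is summable over dyadic $\mu$. With $r=|x-z|$, it is integrable against $|e_k(z)||\Pi^th(x)|$, and the integral is $O(\mu\|h\|_1)$. This proves the first claim, and it shows that the contribution of $R_1-G^2$ vanishes at $\xi=0$. Consequently
$$Z_{jk}(0)=(G\bar e_k,Ge_j)+((1-\chi_1^2(\tilde H))\psi_k,\psi_j)=(\psi_k,\psi_j).\qquad∎$$

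### Proof of Theorem 1

Let $g$ be a Schwartz function and let $\lambda$ be small. Suppose that $(1+RV)u=Eg$, and put $\tilde u=(1+R\tilde V)^{-1}Eg$. Then
$$u=\tilde u+\sum_kc_k\tilde Rq_k,\qquad c_k=(u,q_k).$$
Since $(\tilde Rq_k,q_j)=\delta_{jk}+\lambda^{2m}Z_{jk}$, pairing with $q_j$ yields
$$-\lambda^{2m}(Zc)_j=(\tilde u,q_j)=(E(\lambda)g,e_j).\tag{6.2}$$
The last equality follows from (2.5) by integrating against test functions of $\lambda$.

The matrix $Z(\lambda)$ is invertible for small $\lambda$. Taking $g=0$ shows that $1+R(\lambda)V$ is injective, hence invertible. So $H$ has no small positive eigenvalues.

By Proposition 12(1) and $P_0W=0$, it suffices to prove part 1 when $\chi$ has very small support. By Lemma 13 and Wiener's lemma, the entries $m_{jk}$ of $\chi(|\xi|^{2m})Z(|\xi|)^{-1}$ belong to $\mathcal FL^1$. Put $f_j=\sum_km_{jk}(D)e_k$. Then $f_j\in L^1$ and $Gf_j\in L^2$. By (2.5) and (6.2),
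$$W\chi(H_0)g=\tilde W\chi(H_0)g-\sum_j\int_0^\infty\chi_2(\lambda^{2m})\lambda^{-2m}(E(\lambda)g,f_j)\,\tilde R(\lambda)q_j\,d\lambda.\tag{6.3}$$

*The $L^1$ bound.* We have $(E(\lambda)g,f_j)=\int E(\lambda)(|y|)g_j(y)\,dy$, where $g_j(y)=\int g(x+y)f_j(x)\,dx$. Since $\|g_j\|_1\lesssim\|g\|_1$, Proposition 11 shows that (6.3) is bounded on $L^1$.

*The factorization.* Substitute $\lambda^{-2m}\tilde Rq_j=\lambda^{-2m}\psi_j+\zeta_j$ in (6.3). The first summand contributes $-\sum_j(g,Gf_j)\psi_j$. The second, paired with $h$, contributes $-\sum_j(m_{j,h}(D)g,f_j)$, where $m_{j,h}$ is the multiplier of Lemma 13. This is $O(\|h\|_{\mathcal A}\|g\|_\infty)$.

Thus $W\chi(H_0)$ is an almost $L^\infty$-bounded operator plus an $L^2$-bounded operator with range in $\ker H$. Apply this to $\chi^\sharp$ and use (2.6). We get $W\chi(H_0)=B+T$, where $B$ is bounded on $L^2$ and $L^\infty$, and $\operatorname{Ran}T\subset\ker H$. Since $P_0W=0$, it follows that $W\chi(H_0)=(1-P_0)B$. Interpolation completes part 1.

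*Sufficiency, and part 3.* By (6.1), $\ker H\subset L^2\cap L^\infty$. So both conditions in part 2 hold for $p\le2$. For $p>2$, $P_0$ is bounded on $L^p$ if $\ker H\subset L^{p'}$. By (6.1), this inclusion holds for $p<\frac n{2m}$. Also $\ker H\subset L^{n/(n-2m),\infty}$, so $P_0$ is bounded on $L^{n/2m,1}$. The same is true of $B$, by real interpolation.

*Necessity.* Suppose that $T=W\chi(H_0)$ is bounded on $L^p$ for some $p>2$. Changing $\chi$ on $(-\infty,0)$ does not change $T$, so assume that $\chi$ vanishes at the negative eigenvalues. Both $T$ and $T^*$ are bounded on $L^{p'}$. Hence
$$TT^*q_j=\chi^2(H)q_j-\chi(0)^2\psi_j\in L^{p'}.$$
The $k$-fold commutators of $(H-z)^{-1}$ with the coordinate functions have norm $O(|\operatorname{Im}z|^{-k-1})$ for bounded $z$. By the Helffer–Sjöstrand formula, $\chi^2(H)$ therefore preserves $L^2_n$, which is contained in $L^1\cap L^2$. So $\psi_j\in L^{p'}$. ∎

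### Proof of Corollary 2

Suppose that $|\psi|\lesssim\langle x\rangle^{2m-n-k}$ and that $M_j\psi=0$ for $j<k$. For $k=0$ this is (6.1). Then $|V\psi|\lesssim\langle x\rangle^{-n-k-(\beta-2m)}$, with $\beta-2m>1$. So the moments of order at most $k+1$ converge absolutely.

In $\psi=-GV\psi$, expand $G(x-z)$ by Taylor's formula for $|z|<|x|/2$, and estimate the rest directly. This gives
$$\psi(x)=c_k\,[M_k\psi](D)G(x)+O(|x|^{2m-n-k-1}),\qquad c_k\neq0.$$
The leading term is homogeneous of degree $2m-n-k$. It vanishes on $x\ne0$ exactly when $M_k\psi(\xi)/|\xi|^{2m}$ is a polynomial.

If it does not vanish, then $\psi\in L^{p'}$ exactly when $\frac1p>\frac{2m-k}n$. If it vanishes and $k<2m$, the induction continues. If it vanishes and $k=2m$, then $\psi\in L^1$. Now apply Theorem 1(2). ∎

### Proof of Theorem 4

Take a partition of unity $1=\chi(H_0)+\sum_{\mu\ge1}\varphi(|D|/\mu)$, with $\mu$ dyadic. Then
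$$W-W\chi(H_0)=\sum_{j<k}W_j(1-\chi(H_0))+\sum_\mu Y_{k,\mu}.$$
For large $k$, the right side is bounded on every $L^p$, by (B) and Proposition 12(2). It is also annihilated by $P_0$. ∎

## 7. Proof of Theorem 3

Now $\beta=\frac{n+1}2$. We use a superposition of Wigner–von Neumann type oscillations.

**The potential.** Let $\lambda_j$ enumerate the rationals in $(0,1)$. Put
$$P(r)=\sum_j2^{-j}\cos(2\lambda_jr),\qquad\vartheta(r)=\frac{c_0\langle r\rangle^{-\beta}}{\log(2+r^2)},\qquad V_1(x)=\vartheta(|x|)P(|x|).$$
Take $q\in C_c^\infty$ with $q\ge0$ and $q\ne0$. Since $\beta>2m$, the operator $GV_1$ has norm $O(c_0)$ on $\langle x\rangle^{2m-n}L^\infty$. So for small $c_0>0$, the function $\psi=(1+GV_1)^{-1}Gq$ is positive and comparable to $\langle x\rangle^{2m-n}$. It is smooth by elliptic regularity. Set $V=V_1-q/\psi$. Then $\psi\in L^2$ and $H\psi=0$.

If $Hu=\lambda^{2m}u$ with $u\in L^2$ and $\lambda>0$, then
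$$\||x|^{1/4}u\|_2\lesssim\||x|^{2m+1/4}(H_0-\lambda^{2m})u\|_2\lesssim\|u\|_2,$$
uniformly in $\lambda$. Indeed, the first inequality is scale invariant. For $\lambda=1$, it follows from Agmon's division theorem [A] at frequencies near the unit sphere, and from the homogeneous Stein–Weiss inequality at the other frequencies. Here we use $2m+\frac14<\frac n2$. By Rellich's theorem, $H$ has only finitely many eigenvalues in $(0,1]$.

Given $\chi$ with $\chi(0)\ne0$, choose a compact interval $I\subset(0,1)$ on which $\chi(\lambda^{2m})\ne0$ and $\lambda^{2m}$ is never an eigenvalue. Take a nonzero $\varphi\ge0$ in $C_c^\infty(\operatorname{int}I)$. Let $j_\lambda(x)$ be the mean of $e^{i\lambda\theta\cdot x}$ over $\theta\in S^{n-1}$, and put $g=\int\varphi(\lambda)j_\lambda\,d\lambda$. Then $g=\chi(H_0)g_1$ with $g_1$ a Schwartz function. It suffices to show that
$$Wg=\int\varphi(\lambda)u(\lambda)\,d\lambda\notin L^1,\qquad u=(1+RV)^{-1}j_\lambda.$$

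Let $L$ be large and let $\mathcal C_L=\{L\le|x|\le2L\}$. Put
$$V_{\rm out}=V1_{|x|>L/4},\qquad V_{\rm in}=V-V_{\rm out},\qquad u_{\rm out}=(1+RV_{\rm out})^{-1}j_\lambda.$$

**Step 1: $V_{\rm in}$ is negligible on $\mathcal C_L$.** Let $\operatorname{Re}\lambda\in I$, and let $\eta=\operatorname{Im}\lambda\in[0,\eta_0]$ with $\eta_0$ small. The splitting identity
$$R(\lambda)=\frac1{m\lambda^{2m-2}}\sum_{\ell=0}^{m-1}e^{2\pi i\ell/m}\big(-\Delta-e^{2\pi i\ell/m}\lambda^2\big)^{-1}\tag{7.1}$$
gives $|R(\lambda)(r)|\lesssim(r^{2-n}1_{r\le1}+r^{-\nu})e^{-\eta r}$. So the kernels of $e^{\pm\eta|x|}R(\lambda)e^{\mp\eta|x|}$ have a majorant independent of $\lambda$. By (2.4), with $s=\beta/2$, this majorant maps $L^2_s$ to $L^2_{-s}$.

The operators $e^{\pm\eta|x|}R(\lambda)Ve^{\mp\eta|x|}$ on $L^2_{-s}$ are norm continuous in $\lambda$. To see this, first discard the region where the input variable is large, using $\langle x\rangle^\beta V\to0$. Then discard a small neighbourhood of the diagonal, using Young's inequality. The rest has a Hilbert–Schmidt majorant, and dominated convergence applies.

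For small $\eta_0$, the operator $e^{\eta|x|}(1+RV)^{-1}e^{-\eta|x|}$ is therefore uniformly bounded on $L^2_{-s}$. Also $|j_\lambda|\lesssim\langle x\rangle^{-\nu}e^{\eta|x|}$. For large $L$, the Neumann series defines $u_{\rm out}$ and gives $\|e^{-\eta|x|}u_{\rm out}\|_{L^2_{-s}}\lesssim1$. It follows that $\|e^{\eta|x|}V_{\rm in}u_{\rm out}\|_{L^2_s}\lesssim e^{\eta L/2}$.

The identity
$$u-u_{\rm out}=-(1+RV)^{-1}RV_{\rm in}u_{\rm out}$$
extends $u-u_{\rm out}$ holomorphically into the rectangle, continuously up to $I$. The bounds above give
$$\|u-u_{\rm out}\|_{L^2(\mathcal C_L)}\lesssim L^se^{-\eta L/2}.$$
Take an almost analytic extension of $\varphi$ supported in $\operatorname{Re}\lambda\in I$, $|\eta|<\eta_0$. Its $\bar\partial$-derivative is $O(\eta^M)$. Stokes' formula gives
$$\Big\|\int\varphi\,(u-u_{\rm out})\,d\lambda\Big\|_{L^2(\mathcal C_L)}=O(L^{-M}).$$

**Step 2: reduction to the first Born term.** By (2.3), $RV_{\rm out}$ is $O(L^{1-\beta})$ on the space with norm $\sup_AA^{-1/2}\|f\|_{L^2(\Omega_A)}$. The functions $j_\lambda$, $\lambda\in I$, are bounded in this space. So
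$$\|u_{\rm out}-j_\lambda+RV_{\rm out}j_\lambda\|_{L^1(\mathcal C_L)}\lesssim L^{\frac{n+1}2+2-2\beta}\le L^{-1}.$$
Since $g$ is a Schwartz function,
$$\|Wg+f_L\|_{L^1(\mathcal C_L)}\lesssim L^{-1},\qquad f_L=\int\varphi\,RV_{\rm out}j_\lambda\,d\lambda.\tag{7.2}$$

**Step 3: the first Born term.** The terms with $\ell\ne0$ in (7.1) have exponentially decaying kernels that are smooth in $\lambda$. Integration by parts against $j_\lambda$ shows that they contribute $O(L^{-M})$ to $f_L$.

Let $\Phi_\lambda$ be the outgoing Helmholtz kernel. For $|x|=\varrho$, the mean of $\Phi_\lambda(x-z)$ over $|z|=r$ equals $\Phi_\lambda(\max(\varrho,r))\,j_\lambda(\min(\varrho,r))$. So the term $\ell=0$ is a nonzero constant times
$$\int_{L/4}^\infty\!\vartheta(r)P(r)\int\varphi(\lambda)\lambda^{2-2m}\Phi_\lambda(\max(\varrho,r))\,j_\lambda(\min(\varrho,r))\,j_\lambda(r)\,d\lambda\ r^{n-1}dr.$$
Insert the Bessel asymptotics
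$$\Phi_\lambda(r)=c\lambda^{\nu-1}r^{-\nu}e^{i\lambda r}(1+O(r^{-1})),\qquad j_\lambda(r)=(\lambda r)^{-\nu}\sum_\pm c_\pm e^{\pm i\lambda r}(1+O(r^{-1})).$$
The constants are nonzero, and the error bounds persist under $\lambda$-derivatives.

The phases are $\max(\varrho,r)\pm\min(\varrho,r)\pm r$. All have modulus at least $\varrho$, except for $\varrho-2r$ in the range $r<\varrho$. By integration by parts in $\lambda$, all the other phases contribute $O(L^{-M})$. Put $k(t)=\int\varphi(\lambda)\lambda^{1-2m-\nu}e^{i\lambda t}d\lambda$, which is a Schwartz function. On $\mathcal C_L$ we obtain, with $c\neq0$,
$$f_L(x)=c\,\varrho^{-\nu}\vartheta(\varrho/2)\big(P_1(\varrho)+O(L^{-1})\big),$$
$$P_1(\varrho)=\int_{\mathbb R}P(r)k(\varrho-2r)\,dr=\frac\pi2\sum_j2^{-j}\varphi(\lambda_j)\lambda_j^{1-2m-\nu}e^{i\lambda_j\varrho}.$$

Since the $\lambda_j$ are dense, some coefficient of $P_1$ is nonzero. That coefficient is the limit of $L^{-1}\int_L^{2L}P_1(\varrho)e^{-i\lambda_j\varrho}d\varrho$. Hence $\int_L^{2L}|P_1|\gtrsim L$ for large $L$. As $n-\nu=\beta$, (7.2) gives
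$$\|Wg\|_{L^1(\mathcal C_L)}\gtrsim\frac1{\log L}.$$
The sum over dyadic $L$ diverges, so $Wg\notin L^1$. ∎
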